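\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{needle}{Needle decomposition}
\theoremstyle{remark}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\mathcal H^{d-1}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}

\title[Best constants and the Vaserstein distance]{Best constants in the
uncertainty principle for the Vaserstein distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a continuous function $f$ with mean zero on a bounded convex
domain in $\R^d$ satisfies
$W_1(f^+,f^-)\,\Hd(\{f=0\})\,\|f\|_\infty\ge\frac14\|f\|_1^2$, and that $1/4$
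is optimal for every domain. This solves, in all dimensions, a problem of
Carroll, Massaneda and Ortega-Cerd\`a. We then replace the supremum norm by
any $L^q$ norm, $q>1$, again with the best constant. Flat nodal sets are optimal
in all dimensions if and only if $q\ge(15+\sqrt{33})/16$. In the plane they are
optimal for every $q$, which leads to a sharp entropic inequality that fails
in higher dimensions. We also give versions on compact manifolds.
\end{abstract}
\maketitle

\section*{Introduction}

\noindent Mass that travels from the positive part of a continuous function to
its negative part has to cross the zero set. When that set is small and the
function is not too concentrated, there is little room next to it, and most of
the mass has a long way to go. It is natural to guess that the cheapest
arrangement consists of two layers of opposite signs lying against a flat
interface.

Our main result is that this guess is exactly right when concentration is
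measured by the supremum norm. For an $L^q$ norm the answer is more delicate.
It is always enough to compare hyperplanes with spheres, but spheres can win,
and we find the precise value of $q$ at which this begins to happen.

Throughout, $d\ge2$ and $\Omega\subset\R^d$ is bounded, open and convex, the
unit cube being the basic example. Let $f$ be a continuous function on $\Omega$
with zero mean. We always assume that $f\not\equiv0$, and we write
$f^\pm=\max\{\pm f,0\}$ and $Z(f)=\{x\in\Omega:f(x)=0\}$. For $1\le p<\infty$
the Vaserstein distance is given by
\[
W_p(f^+,f^-)^p=\inf_\rho\int_{\Omega\times\Omega}|x-y|^p\,d\rho(x,y),
\]
where $\rho$ runs over the positive measures with marginals $f^+dV$ and
$f^-dV$, and $V$ is the volume. By Monge-Kantorovich duality \cite{Villani},
\begin{equation}\label{dual}
W_1(f^+,f^-)=\max\Big\{\int uf\,dV:\ u\text{ is $1$-Lipschitz}\Big\}.
\end{equation}
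The Hausdorff measure $\Hd$ is normalised to agree with surface area.

The uncertainty principle in question has the form
\begin{equation}\label{old}
W_1(f^+,f^-)\,\Hd(Z(f))\left(\frac{\|f\|_\infty}{\|f\|_1}\right)^{\beta}
\ge C\,\|f\|_1 .
\end{equation}
Steinerberger \cite{St} discovered it in dimension two, with $\beta=1$. On the
cube of $\R^d$ it was obtained with $\beta=4-1/d$ by Sagiv and Steinerberger
\cite{SS}, and with $\beta=2-1/d$ by Carroll, Massaneda and Ortega-Cerd\`a
\cite[Theorem~1]{CMO}. The latter authors showed that $\beta\ge1$ is necessary
and asked for the best constant when $d=2$ and $\beta=1$. Cavalletti and
Farinelli \cite{CF} then reached $\beta=1$ in every dimension, on a large class
of metric measure spaces, with $C=1/8$ when the Ricci curvature is nonnegative.
De Ponti and Farinelli \cite{DPF} gave a heat flow proof, which has a smaller
constant but covers infinite dimensional spaces. Du and Sagiv \cite{DS} found the
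best constant, $1/4$, on an interval and on the circle, and left the case of
several variables open. We settle it here.

\begin{thm}\label{main}
Let $f:\Omega\to\R$ be bounded and continuous, with zero mean. Then
\begin{equation}\label{quarter}
W_1(f^+,f^-)\,\Hd(Z(f))\,\|f\|_\infty\ge\frac14\,\|f\|_1^2
\end{equation}
and, more generally, for $1\le p<\infty$,
\begin{equation}\label{quarterp}
W_p(f^+,f^-)\,\Hd(Z(f))\,\|f\|_\infty\ge2^{-1-1/p}\,\|f\|_1^{1+1/p}.
\end{equation}
The constants are best possible for every $d$, every $\Omega$ and every $p$.
\end{thm}

A special case is implicit in work on bilayer membranes by Peletier and R\"oger
\cite{PR} in $\R^2$ and by Lussardi, Peletier and R\"oger \cite{LPR} in $\R^3$.
The leading term of their lower bounds amounts to \eqref{quarter} for
$f=\chi_E-\chi_F$, where $E$ and $F$ are disjoint and $E$ is regular, with the
perimeter of $E$ in place of $\Hd(Z(f))$.

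Inequality \eqref{old} says almost nothing about a function with one tall, thin
spike, and so we would like to use a weaker norm. For $1<q\le\infty$ we always
write
\[
k=\frac q{q-1}\in[1,\infty)
\]
for the conjugate exponent. If $\|f\|_1=1$, then $\|f\|_q^k$ is the mean of order
$q-1$ of $|f|$ with respect to the probability measure $|f|\,dV$. For bounded $f$
it therefore increases with $q$, from $\exp\int|f|\log|f|$ in the limit $q\to1$
to $\|f\|_\infty$ at $q=\infty$.

To describe the best constant we introduce, for a locally bounded weight
$h\ge0$ on $\R$ and for $r>0$,
\begin{equation}\label{J}
J_k(h,r)=\min_{\substack{a,b\ge0\\ a+b=2r}}
\left\{\int_0^a(a-t)^kh(t)\,dt+\int_0^b(b-t)^kh(-t)\,dt\right\},
\end{equation}
and we set
\begin{equation}\label{gamma}
\gamma_{d,k}=\frac{k+1}2\,\sup_{\kappa\ge0}J_k\big((1+\kappa t)_+^{d-1},1\big),
\qquad
C_{d,q}=\frac1{2\gamma_{d,k}}\left(\frac k{k+1}\right)^k .
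\end{equation}
The weight $(1+\kappa t)_+^{d-1}$ is the volume element at signed distance $t$
from a sphere of curvature $\kappa$, and $\gamma_{d,k}$ measures the advantage of
the best sphere over a hyperplane. The choice $\kappa=0$ in \eqref{gamma} gives
$\gamma_{d,k}\ge1$, and the choice $a=0$ in \eqref{J} gives $\gamma_{d,k}\le2^k$.

\begin{thm}\label{Lq}
Let $1<q\le\infty$ and let $f\in L^q(\Omega)$ be continuous, with zero mean. Then
\begin{equation}\label{mainq}
W_1(f^+,f^-)\,\Hd(Z(f))\left(\frac{\|f\|_q}{\|f\|_1}\right)^{k}
\ge C_{d,q}\,\|f\|_1 ,
\end{equation}
and $C_{d,q}$ is the best constant for every $\Omega$. Moreover, with
\[
q_*=\frac{15+\sqrt{33}}{16}=1.2965\ldots,
\]
the following statements hold.
\begin{itemize}
\item[(a)] If $q\ge q_*$, then $\gamma_{d,k}=1$ for every $d$.
\item[(b)] If $q<q_*$, then $\gamma_{d,k}>1$ for all sufficiently large $d$.
\item[(c)] If $d=2$, then $\gamma_{d,k}=1$ for every $q>1$.
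\item[(d)] If $d\ge3$, then $\gamma_{d,k}\to\infty$ as $q\to1$.
\end{itemize}
\end{thm}

For instance, the sharp inequality for $q=2$ is, in every dimension,
\[
W_1(f^+,f^-)\,\Hd(Z(f))\,\|f\|_2^2\ge\frac29\,\|f\|_1^3 .
\]
On the circle, and with an unspecified constant, \eqref{mainq} belongs to a
family of inequalities proved recently by Jiang \cite{Jiang}, who also raises
the question of higher dimensional analogues.

Parts (c) and (d) decide what happens at the endpoint $q=1$.

\begin{cor}
Let $d=2$ and let $f:\Omega\to\R$ be bounded and continuous, with zero mean and
$\|f\|_1=1$. Then
\begin{equation}\label{entropy}
W_1(f^+,f^-)\,\Hd(Z(f))\,\exp\Big(\int_\Omega|f|\log|f|\,dV\Big)\ge\frac1{2e},
\end{equation}
and the constant is best possible. If $d\ge3$, the infimum of the left-hand side
over all such $f$ is zero.
\end{cor}

The method also applies on manifolds, where the geodesic distance takes the
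place of $|x-y|$. Let $c_K(t)$ stand for $\cos(\sqrt K\,t)$, $1$ or
$\cosh(\sqrt{-K}\,t)$, according as $K$ is positive, zero or negative, and let
$K^-=\max\{-K,0\}$.

\begin{thm}\label{manifold}
Let $M$ be a smooth, compact, connected Riemannian manifold without boundary, of
dimension $d$ and diameter $D$, with $\Ric\ge(d-1)K$. Let $f:M\to\R$ be
continuous, with zero mean and $\Hd(Z(f))<\infty$.
\begin{itemize}
\item[(a)] There is $r>0$, with $r\le\pi/(2\sqrt K)$ if $K>0$, such that
\[
\|f\|_1=2\,\|f\|_\infty\,\Hd(Z(f))\int_0^rc_K(t)^{d-1}\,dt,
\]
and for this $r$
\[
W_1(f^+,f^-)\ge2\,\|f\|_\infty\,\Hd(Z(f))\int_0^rt\,c_K(t)^{d-1}\,dt .
\]
\item[(b)] For $1<q\le\infty$ and
$\ell=\min\{D,\ 2(k+1)W_1(f^+,f^-)/\|f\|_1\}$,
\[
W_1(f^+,f^-)\,\Hd(Z(f))\left(\frac{\|f\|_q}{\|f\|_1}\right)^{k}
\ge\frac{C_{d,q}}{\cosh^{2(d-1)}(\sqrt{K^-}\,\ell)}\,\|f\|_1 .
\]
\end{itemize}
\end{thm}

Part (a) is sharp on spheres, on flat tori and on hyperbolic manifolds that are
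separated by a totally geodesic hypersurface. By part (b), the Euclidean
constants are valid when $\Ric\ge0$, and on any $M$ they are valid in the limit
of short transport distances.

There is a consequence of Sturm type. By \cite[Theorem~3]{CMO}, if $f\in L^2(M)$
is orthogonal to the eigenfunctions of the Laplacian with eigenvalue less than
$L$, then $W_1(f^+,f^-)\lesssim_M\|f\|_1/\sqrt L$. If $f$ is also continuous,
Theorem~\ref{manifold} gives
\[
\Hd(Z(f))\gtrsim_M C_{d,q}\,\sqrt L\,
\left(\frac{\|f\|_1}{\|f\|_q}\right)^{k},\qquad 1<q\le\infty .
\]
The case $q=\infty$ follows from \cite{CMO} and \cite{CF}. For $q=2$ this extends
to all high frequency functions a bound of Hezari and Sogge \cite{HS} for single
eigenfunctions. On a surface we may let $q\to1$, and we find that
$\mathcal H^1(Z(f))\gtrsim_M\sqrt L\,\exp(-\int|f|\log|f|)$ when $\|f\|_1=1$.

We follow Cavalletti and Farinelli \cite{CF} in decomposing the space into
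transport rays and in slicing the perimeter along them. The idea of testing
\eqref{dual} with a regularisation of the sign of $f$ is also known, see for
example \cite[Proposition~2.5]{CG}, and on the cube an ordinary mollification
would give \eqref{mainq} with some constant. To lose nothing, we replace each
jump of the sign along a ray by a ramp whose position is adapted to the
curvature, and we join the ramps by taking maxima and minima. This reduces
everything to the single interface problem \eqref{J}, whose analysis occupies
most of the paper.

We do not have a closed form for $\gamma_{d,k}$ when $d\ge3$ and $q<q_*$. Nor do
we treat non-smooth spaces, or the best constant for $W_p$ when both $p>1$ and
$q<\infty$.

\section*{Proof of Theorem~\ref{main}}

The three theorems rest on the same estimate, Proposition~\ref{key} below, so we
begin in a setting that covers them all. Let $M$ be either the domain $\Omega$,
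in which case $K=0$, or a manifold as in Theorem~\ref{manifold}. Let $D$ be its
diameter. The optimality of the constants in Theorems~\ref{main} and~\ref{Lq} is
postponed to Proposition~\ref{example}.

The perimeter of a set $E\subset M$, relative to $M$, is
\[
\Per(E)=\inf\Big\{\liminf_{j\to\infty}\int_M|\nabla\varphi_j|\,dV:\
\varphi_j\in C^\infty(M),\ \varphi_j\to\chi_E\text{ in }L^1(M)\Big\}.
\]
By the theorems of De Giorgi and Federer \cite[Chapter~5]{EG}, it is at most the
$\Hd$ measure of the boundary of $E$ in $M$. We abbreviate
\[
W=W_1(f^+,f^-),\qquad P=\Per(\{f>0\}),
\]
so that $W>0$, and $P\le\Hd(Z(f))$ when $f$ is continuous. Continuity will play no
other role. Thus \emph{all the inequalities above hold for measurable $f$, with
$P$ in place of $\Hd(Z(f))$}. From now on $f\in L^q(M)$ is a Borel function with
zero mean, and we may assume that $P<\infty$.

We use the following result of Klartag \cite[Theorems~1.4 and~1.5]{Klartag}.

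\begin{needle}
Let $u$ be a maximiser in \eqref{dual}. There is a measurable set
$\mathcal T\subset M$, outside which $f=0$ almost everywhere, on which
$|u(x)-u(y)|=\dist(x,y)$ is an equivalence relation. There are also a measure
$\nu$ on the set of equivalence classes $I$ and measures $\mu_I$ on $M$ with the
following properties.
\begin{itemize}
\item[(i)] $V(X\cap\mathcal T)=\int\mu_I(X)\,d\nu(I)$ for every measurable
$X\subset M$. The union of a $\nu$-measurable family of classes is measurable.
\item[(ii)] Almost every $I$ is a minimising geodesic, parametrised by arc length
$t\in T$ in such a way that $u=t$, where $T$ is an open interval. In this
parametrisation $d\mu_I=h\,dt$, where $h$ is smooth and positive and
\begin{equation}\label{CD}
g=h^{1/(d-1)}\quad\text{satisfies}\quad g''+Kg\le0 .
\end{equation}
\item[(iii)] $\int f\,d\mu_I=0$ for almost every $I$.
\end{itemize}
\end{needle}

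The classes $I$ are called needles. We first check the familiar fact that $u$
remains optimal on each of them.

\begin{lemma}\label{optimal}
For almost every $I$, every $1$-Lipschitz function $v$ on $I$ satisfies
$\int vf\,d\mu_I\le\int uf\,d\mu_I$.
\end{lemma}

\begin{proof}
Let $\rho$ be an optimal plan from $f^+$ to $f^-$. By duality,
$u(x)-u(y)=\dist(x,y)$ for $\rho$-almost every $(x,y)$. Both marginals are carried
by $\mathcal T$, so for almost every $(x,y)$ the two points lie on the same needle
and $u(x)\ge u(y)$. Let $X$ be the intersection of $\{u>t\}$ with the union of a
measurable family of needles. Then $y\in X$ implies $x\in X$ for $\rho$-almost
every $(x,y)$, whence $\int_Xf\,dV\ge0$. The family being arbitrary, for almost
every $I$ we have
\[
\Phi_I(t):=\int_{\{u>t\}}f\,d\mu_I\ge0
\]
for all rational $t$, and then for all $t$ by continuity. By (iii), $\Phi_I$
vanishes at both ends of $T$. Integrating by parts,
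\[
\int vf\,d\mu_I=\int_Tv'\,\Phi_I\,dt\le\int_T\Phi_I\,dt=\int uf\,d\mu_I.\qedhere
\]
\end{proof}

Next we introduce the weights for which \eqref{CD} is an equality. Put
$s_K(t)=\int_0^tc_K$ and, for $\kappa\in\R$, $g_\kappa=c_K+\kappa s_K$. Let
$h_\kappa=g_\kappa^{d-1}$ on the largest interval around $0$ on which
$g_\kappa>0$, and $h_\kappa=0$ elsewhere. When $K=0$ this is
$(1+\kappa t)_+^{d-1}$. Define
\[
\Lambda(r)=\sup_{\kappa\ge0}J_k\big(h_\kappa\,\chi_{[-D,D]},r\big).
\]
The choice $a=0$ in \eqref{J} shows that $\Lambda(r)<\infty$. Since
$h_{-\kappa}(t)=h_\kappa(-t)$, the supremum is unchanged if $\kappa$ runs over
all of $\R$.

\begin{lemma}\label{ramps}
Let $T$ be an open interval of length at most $D$, and let $h>0$ be smooth and
satisfy \eqref{CD} on $T$. Let $\Sigma\subset T$ have no accumulation point in
$T$ and let $\sigma:T\setminus\Sigma\to\{-1,1\}$ be locally constant. For every
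$r>0$ there is a $1$-Lipschitz function $v:T\to[-r,r]$ such that
\[
\int_T|r\sigma-v|^k\,h\,dt\le\Lambda(r)\sum_{z\in\Sigma}h(z).
\]
\end{lemma}

\begin{proof}
Fix $z\in\Sigma$ and put $\kappa=g'(z)/g(z)$. As long as $g_\kappa>0$, the
Wronskian $g'(z+t)g_\kappa(t)-g(z+t)g_\kappa'(t)$ is non-increasing by \eqref{CD},
and it vanishes at $t=0$. Hence $g(z+t)/g_\kappa(t)$ is largest at $t=0$. In
particular $g_\kappa(t)$ cannot reach zero while $z+t\in T$, and
\begin{equation}\label{comparison}
h(z+t)\le h(z)\,h_\kappa(t)\,\chi_{[-D,D]}(t),\qquad z+t\in T.
\end{equation}
Let $(a,b)$ be a minimising pair for $J_k(h_\kappa\chi_{[-D,D]},r)$. Write
$\sigma_z(t)=\sgn(t-z)$, and let $v_z(t)$ be the function $t-z+r-a$ truncated at
the levels $\pm r$. Since $a+b=2r$,
\[
|r\sigma_z-v_z|(z+t)=(a-t)_+,\qquad|r\sigma_z-v_z|(z-t)=(b-t)_+,\qquad t>0,
\]
and \eqref{comparison} yields
\begin{equation}\label{oneramp}
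\int_T|r\sigma_z-v_z|^k\,h\,dt\le\Lambda(r)\,h(z).
\end{equation}
If instead $z$ is an endpoint of $T$, then $\sigma_z$ is constant on $T$ and we set
$v_z=r\sigma_z$.

If $\sigma\equiv-1$ we take $v=-r$. Otherwise, let $(z_i,z_i')$ be the components
of $T\setminus\Sigma$ on which $\sigma=1$. On $T\setminus\Sigma$ we have
$r\sigma=\sup_i\min\{r\sigma_{z_i},-r\sigma_{z_i'}\}$, and we define
\[
v=\sup_i\,\min\{v_{z_i},-v_{z_i'}\}.
\]
This function is $1$-Lipschitz. Suprema and minima change by no more than the
largest change in their arguments, so on $T\setminus\Sigma$
\[
|r\sigma-v|^k\le\sum_{z\in\Sigma}|r\sigma_z-v_z|^k .
\]
It remains to integrate and use \eqref{oneramp}.
\end{proof}

\begin{prop}\label{key}
For every $r>0$,
\begin{equation}\label{additive}
r\,\|f\|_1\le W+\|f\|_q\,\big(\Lambda(r)\,P\big)^{1/k}.
\end{equation}
Consequently, if $\Lambda(r)\le2\gamma\,r^{k+1}/(k+1)$ for the value
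$r=(k+1)W/\|f\|_1$, then
\begin{equation}\label{product}
W\,P\left(\frac{\|f\|_q}{\|f\|_1}\right)^k\ge
\frac1{2\gamma}\left(\frac k{k+1}\right)^k\|f\|_1 .
\end{equation}
\end{prop}

\begin{proof}
Let $E=\{f>0\}$. Choose smooth functions $\varphi_j$ with
$\int|\nabla\varphi_j|\,dV\to P$ and $\sum_j\|\varphi_j-\chi_E\|_1<\infty$, and put
$P_I=\liminf_j\int|\nabla\varphi_j|\,d\mu_I$. By (i) and Fatou's lemma,
\[
\int P_I\,d\nu(I)\le P .
\]
Thus, for almost every $I$, we have $P_I<\infty$ and $\varphi_j\to\chi_E$ in
$L^1(\mu_I)$.

Fix such a needle and identify it with $T$. The weight $h$ is positive and
continuous, and the derivative of $\varphi_j$ along the needle is bounded by
$|\nabla\varphi_j|$. Therefore $\chi_E$ has locally bounded essential variation on
$T$. This means that $2\chi_E-1$ agrees almost everywhere with a function $\sigma$
as in Lemma~\ref{ramps} which jumps at each point of $\Sigma$. Lower semicontinuity
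of the variation, applied on small disjoint intervals around finitely many points
of $\Sigma$, gives $\sum_{z\in\Sigma}h(z)\le P_I$. Let $v$ be the function provided
by Lemma~\ref{ramps}. Since $\sigma f=|f|$ almost everywhere, Lemma~\ref{optimal}
and H\"older's inequality show that
\begin{align*}
r\int|f|\,d\mu_I&=\int vf\,d\mu_I+\int(r\sigma-v)f\,d\mu_I\\
&\le\int uf\,d\mu_I+\|f\|_{L^q(\mu_I)}\big(\Lambda(r)P_I\big)^{1/k}.
\end{align*}
We integrate with respect to $\nu$ and apply H\"older's inequality once more. As
$f$ vanishes almost everywhere outside $\mathcal T$, this gives \eqref{additive}.

For $r=(k+1)W/\|f\|_1$, inequality \eqref{additive} and the hypothesis on
$\Lambda(r)$ imply
\[
(kW)^k\le\|f\|_q^k\,P\,\frac{2\gamma\,(k+1)^k\,W^{k+1}}{\|f\|_1^{k+1}},
\]
which is \eqref{product}.
\end{proof}

We now have to estimate $J_k$. Let $h\ge0$ be continuous on $\R$ with $h(0)>0$,
and denote the two integrals in \eqref{J} by $A(a)$ and $B(b)$. They are convex
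$C^1$ functions, with
\[
A'(a)=k\int_0^a(a-t)^{k-1}h(t)\,dt,\qquad
B'(b)=k\int_0^b(b-t)^{k-1}h(-t)\,dt .
\]

\begin{defi}
A pair $(a,b)$ of positive numbers is \emph{matched} if $A'(a)=B'(b)$.
\end{defi}

\begin{lemma}\label{matched}
Every minimising pair in \eqref{J} is matched. If $\psi$ is continuous on
$[0,\infty)$ and $A'(a)\le\psi\big(\frac{a+b}2\big)$ for all matched pairs, then
$J_k(h,r)\le2\int_0^r\psi$ for all $r>0$.
\end{lemma}

\begin{proof}
The function $a\mapsto A(a)+B(2r-a)$ has negative derivative at $0$ and positive
derivative at $2r$, which proves the first assertion. The function
$J(r)=J_k(h,r)$ is convex and tends to $0$ as $r\to0$. If $(a,b)$ is a minimising
pair for $r$, then $J(r+\varepsilon)\le A(a+\varepsilon)+B(b+\varepsilon)$ for small
$|\varepsilon|$, with equality at $\varepsilon=0$. Hence
$J'(r)=2A'(a)\le2\psi(r)$ wherever $J$ is differentiable, and we integrate.
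\end{proof}

The next proposition says that, for $k=1$, nothing is gained by bending the
interface. The parametrisation by mass in its proof was used along transport rays
in \cite{PR}, and \eqref{cheeger} is a one-dimensional form of Gallot's bound for
the Cheeger constant \cite{Gallot}.

\begin{prop}\label{k1}
For all $K,\kappa\in\R$ and $r>0$,
\[
J_1(h_\kappa,r)\le2\int_0^r(r-t)\,h_0(t)\,dt .
\]
\end{prop}

\begin{proof}
By Lemma~\ref{matched} it is enough to show that
\begin{equation}\label{cheeger}
\int_0^{a_0}h_\kappa=\int_{-b_0}^0h_\kappa=m_0
\qquad\text{implies}\qquad m_0\le\int_0^{(a_0+b_0)/2}h_0 .
\end{equation}
For $0<m<m_0$ define $a=a(m)<a_0$ and $b=b(m)<b_0$ by
$\int_0^ah_\kappa=\int_{-b}^0h_\kappa=m$. The function $g=g_\kappa$ is positive on
$[-b,a]$. Let $\xi=(a-b)/2$ be the midpoint of this interval and $w=(a+b)/2$ its
half-length. We shall use the addition formula
\begin{equation}\label{addition}
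g(x\pm t)=g(x)\,c_K(t)\pm g'(x)\,s_K(t).
\end{equation}
With $x=\xi$ it shows that $c_K>0$, and hence $s_K\ge0$, on $[0,w]$.

We claim that $g(\xi)\le g(0)=1$. This is trivial if $\xi=0$, and after a
reflection we may suppose that $\xi<0$, that is, $a<b$. If $g'(0)\le0$, then
$g(-t)\ge g(t)$ on $[0,a]$ by \eqref{addition}, and $[-b,0]$ would have greater
mass than $[0,a]$. If $g'(\xi)\le0$, then in the same way $[-b,\xi]$ would carry at
least half of the total mass $2m$, and again $[-b,0]$ would have mass greater than
$m$. So $g'$ is positive at $\xi$ and at $0$. It is monotone in between, because
$g''=-Kg$. Thus $g$ increases on $[\xi,0]$, and the claim follows.

By the convexity of $x\mapsto x^{1-d}$, by \eqref{addition} and by the claim,
\[
\frac{dw}{dm}=\frac{g(a)^{1-d}+g(-b)^{1-d}}2
\ge\big(g(\xi)\,c_K(w)\big)^{1-d}\ge\frac1{h_0(w)} .
\]
Therefore $m\le\int_0^{w(m)}h_0$, and \eqref{cheeger} follows on letting
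$m\to m_0$.
\end{proof}

We can now finish the proof. For $K=0$ and $k=1$, Proposition~\ref{k1} gives
$\Lambda(r)\le r^2$. So \eqref{product} holds with $\gamma=1$, and this is
\eqref{quarter}. A transport plan has total mass $\|f\|_1/2$, so by H\"older's
inequality
\[
W_p(f^+,f^-)\ge\big(\|f\|_1/2\big)^{1/p-1}\,W_1(f^+,f^-),
\]
and \eqref{quarterp} follows. \qed

\section*{Proof of Theorem~\ref{Lq}}

In this section $K=0$. A change of variables gives
\begin{equation}\label{scaling}
J_k(h,r)=r^{k+1}J_k\big(h(r\,\cdot),1\big).
\end{equation}
Hence $\Lambda(r)\le2\gamma_{d,k}\,r^{k+1}/(k+1)$ for all $r$, and \eqref{mainq}
follows from Proposition~\ref{key}. It remains to prove (a)--(d).

The exponent conjugate to $q_*$ is $k_*=(3+\sqrt{33})/2$, the positive root of
$k^2-3k-6=0$. Thus $q\ge q_*$ if and only if $k\le k_*$. The number $n_*=k_*-1$
satisfies
\[
n_*(n_*-1)=8,\qquad3<n_*<4 .
\]
The restriction on $q$ in (a) enters through an elementary inequality.

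\begin{lemma}\label{poly}
Let $N(\alpha)=1-2\alpha+4\alpha^2-\frac{16}3\alpha^3$. If $0\le n\le n_*$,
$|\alpha|<1$ and $N(\alpha)\ge0$, then
\[
N(\alpha)\Big[(n+2)\big(\alpha+\tfrac43\alpha^3\big)+(1-\alpha)^n\Big]
\le1+4\alpha^2 .
\]
\end{lemma}

\begin{proof}
Call the bracket $H_n(\alpha)$. We first show that
\begin{equation}\label{Hn}
H_n(\alpha)\le N(-\alpha)+\alpha^4 .
\end{equation}
Since $H_n(\alpha)$ is convex in $n$, only $n=0$ and $n=n_*$ need be checked. For
$n=0$ we have $H_0(\alpha)=N(-\alpha)-4\alpha^2-\frac83\alpha^3\le N(-\alpha)$. For
$n=n_*$, since $n(n-1)=8$, Taylor's formula reads
\[
(1-\alpha)^n=1-n\alpha+4\alpha^2-\tfrac43(n-2)\alpha^3+\mathcal E,
\]
so that $H_n(\alpha)=N(-\alpha)+\mathcal E$. As $3<n<4$ and $1-s\alpha\ge1-s$ for
$0\le s\le1$,
\begin{align*}
\mathcal E&=\frac{n(n-1)(n-2)(n-3)}6\,\alpha^4
\int_0^1(1-s)^3(1-s\alpha)^{n-4}\,ds\\
&\le\frac{(n-1)(n-2)(n-3)}6\,\alpha^4\le\alpha^4 .
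\end{align*}
This proves \eqref{Hn}. Now
\[
N(\alpha)N(-\alpha)=(1+4\alpha^2)^2-\big(2\alpha+\tfrac{16}3\alpha^3\big)^2
=1+4\alpha^2-\alpha^4\big(\tfrac{16}3+\tfrac{256}9\alpha^2\big),
\]
while $-2\alpha\le1+\alpha^2$ and $|\alpha|<1$ give
$N(\alpha)\le2+\frac{31}3\alpha^2\le\frac{16}3+\frac{256}9\alpha^2$. The lemma
follows on multiplying \eqref{Hn} by $N(\alpha)$.
\end{proof}

Since $(1+\kappa t)_+^{d-1}\le e^{(d-1)\kappa t}$, part (a) is a consequence of
\eqref{scaling} and the following estimate.

\begin{prop}\label{exp}
If $1\le k\le k_*$, then $J_k(e^t,r)\le2r^{k+1}/(k+1)$ for all $r>0$.
\end{prop}

\begin{proof}
By Lemma~\ref{matched}, with $\psi(r)=r^k$, it suffices to prove that
\begin{equation}\label{goal}
A'(a)=B'(b)=\tau^k,\quad\tau>0,\qquad\text{implies}\qquad a+b\ge2\tau .
\end{equation}
For $x\in\R$ put
\[
\phi(x)=k\int_0^1(1-s)^{k-1}e^{xs}\,ds,\qquad
R(x)=x\,\phi(x)^{1/k},\qquad\alpha(x)=1-\phi(x)^{-1/k}.
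\]
The function $\alpha$ is increasing and less than $1$, with $\alpha(0)=0$ and
$\alpha'(0)=1/(k(k+1))$. Also $x=(1-\alpha)R$. An integration by parts gives
$x\phi'=(x-k)\phi+k$. From these two identities we obtain
\begin{equation}\label{ode}
R\,\alpha'=(1-\alpha)R'-1,\qquad R'=\frac Rk+(1-\alpha)^{k-1}.
\end{equation}

We have $A'(a)=a^k\phi(a)$ and $B'(b)=b^k\phi(-b)$. The hypothesis in \eqref{goal}
thus says that $R(a)=\tau$ and $R(-b)=-\tau$, and then
\[
a+b=\tau\big(2-\alpha(a)-\alpha(-b)\big).
\]
We must show that $\alpha(a)+\alpha(-b)\le0$. This is clear if $\alpha(-b)\le-1$,
so we assume that $|\alpha|<1$ on $[-b,a]$. Let
$G(\alpha)=(k+1)(\alpha+\frac43\alpha^3)$. We claim that
\begin{equation}\label{barrier}
k\,G(\alpha(x))\le R(x),\qquad-b\le x\le a .
\end{equation}
Granting this, $G(\alpha(a))+G(\alpha(-b))\le0$, and we are done because $G$ is odd
and strictly increasing.

To prove \eqref{barrier} consider $Q=kG(\alpha)/R$, which extends continuously to
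the origin with $Q(0)=1$. Since $(1-\alpha)G'(\alpha)-G(\alpha)=(k+1)N(\alpha)$, the
first equation in \eqref{ode} gives, for $x\ne0$,
\[
R^2\,Q'=k(k+1)\big[N(\alpha)\,R'-(1+4\alpha^2)\big].
\]
Let $x$ be a point at which \eqref{barrier} fails. By the second equation in
\eqref{ode}, $R'<G(\alpha)+(1-\alpha)^{k-1}$ there. If $N(\alpha)>0$, then
Lemma~\ref{poly} with $n=k-1$ shows that $Q'(x)<0$. If $N(\alpha)\le0$, then
$\alpha>0$, so $x>0$ and $R'>0$, and again $Q'(x)<0$.

In other words, $Q'<0$ wherever $x>0$ and $Q>1$, and also wherever $x<0$ and
$Q<1$. Suppose that $Q(x_1)>1$ for some $x_1\in(0,a]$, and let $x_0$ be the last
point of $[0,x_1)$ at which $Q\le1$. Then $Q$ decreases on $[x_0,x_1]$, which is
absurd. If $Q(x_1)<1$ for some $x_1\in[-b,0)$, we reach the same contradiction on
$[x_1,x_0]$, where $x_0$ is the first point of $(x_1,0]$ at which $Q\ge1$. This
proves \eqref{barrier}.
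\end{proof}

For (b) we look at large spheres. Fix $d$ and $k$, let $\kappa>0$ be small, and let
$(1+\lambda,1-\lambda)$ be a minimising pair for $J_k(h_\kappa,1)$. The pair is
matched and $h_\kappa=1+O(\kappa)$ on $[-2,2]$, so $\lambda=O(\kappa)$. We expand
$h_\kappa$ to second order and use
\begin{equation}\label{beta}
\int_0^a(a-t)^k\,\frac{t^j}{j!}\,dt=\frac{a^{k+j+1}}{(k+1)\cdots(k+j+1)} .
\end{equation}
The result is
\begin{align*}
\frac{k+1}2\,J_k(h_\kappa,1)
&=1+\frac{k(k+1)}2\lambda^2+(d-1)\kappa\lambda
+\frac{(d-1)(d-2)}{(k+2)(k+3)}\kappa^2+O(\kappa^3)\\
&\ge1+(d-1)\left[\frac{d-2}{(k+2)(k+3)}-\frac{d-1}{2k(k+1)}\right]\kappa^2
+O(\kappa^3).
\end{align*}
Hence $\gamma_{d,k}>1$ as soon as
\[
\frac{d-2}{d-1}>\frac{(k+2)(k+3)}{2k(k+1)} .
\]
The right-hand side is less than $1$ precisely when $k^2-3k-6>0$, that is, when
$q<q_*$. This proves (b).

For (c), by \eqref{scaling} and Lemma~\ref{matched}, it is enough to verify
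\eqref{goal} for the weight $h(t)=(1+t)_+$. Writing $x=a/(k+1)$ and $y=b/(k+1)$, we
compute
\[
A'(a)=a^k(1+x),\qquad
B'(b)=b^k\Big[1-y+y\,\big(1-\tfrac1b\big)_+^{k+1}\Big].
\]
Since $(1-\frac1b)_+^{k+1}\le e^{-1/y}\le y/(1+y)$, we get $B'(b)\le b^k/(1+y)$. If
$A'(a)=B'(b)=\tau^k$, it follows first that $a\le\tau\le b$, and then that
\[
\tau^{2k}\le(ab)^k\,\frac{1+x}{1+y}\le(ab)^k\le\Big(\frac{a+b}2\Big)^{2k},
\]
as required.

For (d) we look at small spheres. Fix $d\ge3$, take $\kappa=1.1^k$ and let
$a+b=2$. If $a\ge0.85$, then $h_\kappa(t)\ge\kappa^2t^2$ for $t\ge0$ and
\eqref{beta} give
\[
A(a)\ge\frac{2\,(1.21)^k\,(0.85)^{k+3}}{(k+3)^3}.
\]
Otherwise $b\ge1.15$, and
\[
B(b)\ge(1.15-\kappa^{-1})^k\int_0^{1/\kappa}(1-\kappa t)^{d-1}\,dt
=\frac1d\left(\frac{1.15-\kappa^{-1}}{1.1}\right)^k .
\]
As $1.21\times0.85>1$, both lower bounds tend to infinity with $k$. So does
$\gamma_{d,k}$. \qed

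\begin{proof}[Proof of the Corollary]
Consider bounded continuous functions with zero mean and $\|f\|_1=1$. By
\eqref{mainq} and Proposition~\ref{example} below, the infimum of
$W_1(f^+,f^-)\,\Hd(Z(f))\,\|f\|_q^k$ over this class is $C_{d,q}$. For each such
function, $\inf_{q>1}\|f\|_q^k=\exp\int|f|\log|f|$. Exchanging the two infima, we
see that the infimum of the left-hand side of \eqref{entropy} is
$\inf_{q>1}C_{d,q}$. By (c) and (d), this equals $1/(2e)$ if $d=2$ and $0$ if
$d\ge3$.
\end{proof}

\section*{An example}

\noindent Radial functions that change sign once show that the constants in
Theorems~\ref{main} and~\ref{Lq} are optimal.

\begin{prop}\label{example}
For any $\Omega$, inequalities \eqref{quarter}, \eqref{quarterp} and \eqref{mainq}
fail with any larger constant, even among bounded continuous functions whose zero
set is a sphere.
\end{prop}

\begin{proof}
Fix $\kappa>0$ and let $(a,b)$ be a minimising pair for $J=J_k(h_\kappa,1)$, where
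$h_\kappa(t)=(1+\kappa t)_+^{d-1}$. Let $\omega$ be the area of the sphere
$|x|=1/\kappa$ and write $t=|x|-1/\kappa$. For radial integrands,
$dV=\omega\,h_\kappa(t)\,dt$. Define on $\R^d$
\[
w=\begin{cases}(a-t)_+,&t>0,\\ (b+t)_+,&t\le0,\end{cases}
\qquad\qquad
F=\sgn(t)\,w^{k-1}\chi_{\{w>0\}} .
\]
Then $\int F^+=\omega A'(a)/k$ and $\int F^-=\omega B'(b)/k$, so $F$ has zero mean
by Lemma~\ref{matched}. Moreover,
\[
\int w\,|F|\,dV=\omega J=\|F\|_q\,(\omega J)^{1/k}.
\]
Moving the mass inwards along the radii shows that
$W_1(F^+,F^-)\le\int tF\,dV$. Where $F\ne0$ we have $\sgn(t)(1-w)=t+1-a$. We
multiply this identity by $F$ and integrate, and obtain
\[
W_1(F^+,F^-)+\|F\|_q\,(\omega J)^{1/k}\le\|F\|_1 .
\]
The arithmetic-geometric mean inequality, in the form
$xy^k\le k^k(x+y)^{k+1}/(k+1)^{k+1}$, now gives
\begin{equation}\label{ex1}
W_1(F^+,F^-)\,\omega\left(\frac{\|F\|_q}{\|F\|_1}\right)^k
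\le\frac{k^k}{(k+1)^{k+1}J}\,\|F\|_1 .
\end{equation}
Since $J$ is continuous in $\kappa\ge0$, the infimum over $\kappa>0$ of the constant
on the right is $C_{d,q}$.

For \eqref{quarterp} we take $k=1$ and let $\kappa\to0$. Then $F^+$ and $F^-$ are
the characteristic functions of two adjacent shells of equal volume $m$. Their
widths $a$ and $b$ tend to $1$, and $m/\omega\to1$. The radial map that subtracts a
suitable constant from $|x|^d$ preserves volume and takes the outer shell to the
inner one. Its displacement decreases with $|x|$, and so it is at most $b$. Hence
\begin{equation}\label{ex2}
W_p(F^+,F^-)\,\omega\,\|F\|_\infty\le b\,m^{1/p}\,\omega
=(1+o(1))\,\big(\|F\|_1/2\big)^{1+1/p}.
\end{equation}

Both \eqref{ex1} and \eqref{ex2} are invariant under dilations and translations, so
we may assume that $\Omega$ contains the ball $\{t\le a\}$. It remains to make $F$
continuous. On $\Omega$ put
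\[
F_\varepsilon=\sgn(t)\,\min\{1,|t|/\varepsilon\}\,
\big(\varepsilon+\min\{1,w/\varepsilon\}\,|F|\big).
\]
This function is bounded and continuous, and it vanishes exactly on the sphere
$t=0$. As $\varepsilon\to0$ it converges boundedly to $F$, and
$\|F_\varepsilon\|_\infty\to\|F\|_\infty$. We restore the zero mean by multiplying
$F_\varepsilon^+$ by a constant, which tends to $1$. Since $\Omega$ is bounded, the
norms and the Vaserstein distances in \eqref{ex1} and \eqref{ex2} converge to those
of $F$.
\end{proof}

Shrinking a fixed example to a point makes $\|F\|_q/\|F\|_1$ tend to infinity, so
the exponent $k$ in \eqref{mainq} cannot be lowered either. On the unit cube, the
function $\sgn(x_d-\frac12)$ gives equality in the perimeter form of
\eqref{quarterp}, for every $p$.

\section*{Proof of Theorem~\ref{manifold} on compact manifolds}

Write $S=\Hd(Z(f))$, so that $P\le S$. Propositions~\ref{key} and~\ref{k1} show that
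\begin{equation}\label{curved}
r\,\|f\|_1\le W+2\,\|f\|_\infty\,S\int_0^r(r-t)\,h_0(t)\,dt,\qquad r>0 .
\end{equation}
Here $h_0(t)=c_K(t)^{d-1}$, except that $h_0(t)=0$ when $K>0$ and
$t\ge\pi/(2\sqrt K)$. Dividing by $r$ and letting $r\to\infty$, we see that $S>0$
and that $\|f\|_1\le2\|f\|_\infty S\int_0^\infty h_0$. Thus there is an $r$ in the
stated range with $\|f\|_1=2\|f\|_\infty S\int_0^rh_0$. For this $r$,
\eqref{curved} reduces to
\[
W\ge2\,\|f\|_\infty\,S\int_0^rt\,h_0(t)\,dt,
\]
which proves (a).

If $K\ge0$ we may replace $K$ by $0$, and (b) follows from Proposition~\ref{key}
exactly as \eqref{mainq} did. Suppose that $K<0$. Let $r=(k+1)W/\|f\|_1$, so that
$\ell=\min\{D,2r\}$, and put $\theta=c_K(\ell)\ge1$. For $0\le t\le\ell$ we have
$c_K(t)\le\theta$ and $t\le s_K(t)\le\theta t$. Hence, for $\kappa\ge0$ and
$\kappa'=\kappa/\theta$,
\[
g_\kappa(t)\le\theta^2(1+\kappa't),\qquad g_\kappa(-t)\le\theta\,(1-\kappa't).
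\]
Thus $h_\kappa(t)\le\theta^{2(d-1)}(1+\kappa't)_+^{d-1}$ on $[-\ell,\ell]$. Only this
interval enters the definition of $\Lambda(r)$, so by \eqref{scaling}
\[
\Lambda(r)\le\theta^{2(d-1)}\,\frac{2\gamma_{d,k}}{k+1}\,r^{k+1}.
\]
Now (b) is inequality \eqref{product} with $\gamma=\theta^{2(d-1)}\gamma_{d,k}$. \qed

\medskip
To see that (a) is sharp, suppose that $M$ has constant curvature $K$ and that
$E\subset M$ is an open set with smooth, totally geodesic boundary of area $S$.
Let $t$ be the signed distance to $\partial E$, positive in $E$, and let $r$ be such
that $\{|t|<r\}$ is a tubular neighbourhood of $\partial E$. In this neighbourhood
the level set of height $t$ has area $S\,c_K(t)^{d-1}$. For
$f=\sgn(t)\,\chi_{\{|t|<r\}}$ we have $\|f\|_1=2S\int_0^rc_K^{d-1}$, and reflection
across $\partial E$ takes $f^+$ to $f^-$ at cost $2S\int_0^rt\,c_K(t)^{d-1}\,dt$.
Approximating $f$ as in Proposition~\ref{example}, by continuous functions with zero
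mean and zero set $\partial E$, we obtain equality in (a) in the limit.

\end{document}
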